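\documentclass[prl,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Tensor network renormalization of bosonic fields with a scale-independent bond dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a tensor network renormalization scheme for the lattice free boson in $d\ge2$ dimensions and prove that it converges. With $\chi$ fields per link, the error in the free energy is at most $\exp(-c\chi^{1/(d-1)})$, uniformly in the mass and the lattice size, even for inhomogeneous couplings. The CDL structure is removed completely, and a massive theory reaches the trivial fixed point in finitely many steps. We also prove that, in two dimensions, accurate blocking without an entanglement filter needs a number of fields that grows with the scale.
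\end{abstract}

\maketitle

The tensor renormalization group (TRG) evaluates a partition function by repeatedly blocking a network and truncating its links \cite{LN}. It leaves part of the short range entanglement in the coarse tensors, where it accumulates in a corner double line (CDL) structure \cite{GW}. Tensor network renormalization (TNR) and its variants add a step that filters out this entanglement \cite{EV,Loop,Gilt,LK}. Their success at criticality has been established numerically. Rigorous tensor RG maps are available near the high and low temperature fixed points \cite{KR}, and critical fixed point tensors of infinite bond dimension can be built from conformal field theory \cite{CBG}. The control of truncation errors along a critical flow is still under study \cite{FCY}.

Campos, Sierra and L\'opez adapted the TRG to continuous fields \cite{CSL}, and later included perturbative interactions \cite{CSL2}. In their gaussian TRG (gTRG) the bond dimension $\chi$ counts the fields on a link. For the two-dimensional free boson they observed a free energy error that falls as $\chi^{-3.44}$ at small $\chi$ and is about $10^{-8}$ at $\chi=64$. No error bound is given, and the flow ends at a CDL tensor. They anticipated that a gaussian TNR would remove this remnant and lower the cost. A continuum TNR for the free boson \cite{HFV} and rigorous circuits for its ground state \cite{WW} exist, but neither bounds the truncation error of a lattice blocking algorithm.

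In this letter we construct a gaussian TNR (gTNR) and prove that it removes the CDL structure and converges, exponentially fast in two dimensions. A single bond dimension suffices for all scales and all masses. The result extends to every dimension and to inhomogeneous couplings, for which momentum space gives no solution. To our knowledge it is the first bound of this kind for a tensor RG algorithm that stays valid along an arbitrarily long critical flow.

Several ingredients are borrowed. Truncating one link at a time in its environment is the idea of Gilt \cite{Gilt}. The operator that selects our fields is the transfer operator of multiscale numerical analysis \cite{BL,SP}. For continuum elliptic equations, the decay $\exp(-cj^{1/(d-1)})$ of its singular values was proved by Hauck, Ma and Peterseim \cite{HMP}. Recursive compression of interfaces is used in hierarchical solvers \cite{HY}, some of which preserve polynomials as we do \cite{KD}. The rigorous factorization of Ref.~\cite{SSO} uses an interaction range that grows logarithmically with the system size. The new difficulty here is that each filter acts on a network that has already been truncated arbitrarily many times.

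{\it The model}.
We tile a $d$-dimensional torus with unit cubes, called cells. Each facet between two cells is a link of the network and carries one real field. A cell $c$ has the weight $e^{-E_c/2}$, where $E_c$ is a quadratic form in its $2d$ fields, and
\be
Z=\int\prod_i d\phi_i\; e^{-\frac12\sum_cE_c(\phi)},\qquad f=-\frac{\ln Z}{N_\phi},
\ee
with $N_\phi$ the number of fields. We assume only that
\be
\Lambda^{-1}E_c\le\sum_{i<j}(\phi_i-\phi_j)^2+m^2\sum_i\phi_i^2\le\Lambda E_c
\label{ell}
\ee
for some $\Lambda\ge1$ and $0<m\le1$. The forms may vary from cell to cell. The vertex model of Ref.~\cite{CSL},
\be
E_c=\sum_{i=1}^4\Big[(\phi_i-\phi_{i+1})^2+\frac{m^2}{2}\phi_i^2\Big],
\label{W}
\ee
satisfies \eqref{ell} with $\Lambda=2$. The nearest neighbour boson on a hypercubic lattice is also covered. Inserting a field at the midpoint of each edge and integrating out the site fields gives, up to a known factor in $Z$,
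\be
E_c=\frac1d\sum_{i<j}(\phi_i-\phi_j)^2+\frac{m^2}{d(4d+m^2)}\Big(\sum_i\phi_i\Big)^2 .
\ee

The blocking factor $b$ is a power of two. Blocks of level $n$ are cubes of side $\ell_n=b^n$, and links of level $n$ are their facets. To perform $N$ RG cycles we take the periods of the network to be multiples of $4\ell_N$.

{\it Gaussian filter}.
Let $\Gamma$ be a link of level $n$, whose fields $y$ range over a Euclidean space $X$. Its {\em patch} $P$ consists of the $2\cdot3^{d-1}$ blocks that touch it. Denote by $x$ the fields on the boundary of $P$. After the other inner links are integrated out, the weight of the patch is proportional to
\be
\exp\Big[-\tfrac12(y-Hx)^TK(y-Hx)-\tfrac12x^TQx\Big],
\label{patch}
\ee
with $K$ and $Q$ positive definite. The matrix
\be
T=K^{1/2}HQ^{-1/2}
\label{T}
\ee
measures how much each mode on $\Gamma$ responds to the boundary. A mode that circulates in a CDL loop inside $P$ does not respond at all. Given a threshold $\eps$, we keep the modes $K^{-1/2}u$, where $u$ runs over the left singular vectors of $T$ with singular value above $\eps$.

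We keep two further sets of modes, which make the iteration stable. First, a {\em pinning} is a set $D$ of inner links of $P$ other than $\Gamma$. For each of the finitely many pinnings we repeat the construction with the fields on $D$ set to zero. Second, as long as $m\ell_n\le1$, we keep the restrictions to $\Gamma$ of the affine functions of position. These lie in $X$ because they were kept at the lower levels.

Let $Y\subset X$ be the span of all these modes. The filter restricts $y$ to $Y$ and multiplies the network by
\be
\rho=(2\pi)^{(\dim X-\dim Y)/2}\Big(\frac{\det K|_Y}{\det K}\Big)^{1/2}.
\label{rho}
\ee
Here $K$ refers to the empty pinning, and the determinants are taken in orthonormal bases. The factor $\rho$ accounts for the fluctuations of the discarded fields.

{\it Gaussian TNR}.
We colour each link by its direction and by its position modulo 4, measured in blocks. There are $\kappa=d\,4^d$ colours, and links of one colour have disjoint patches. The $n$-th RG cycle has two steps:

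i) Merge $b^d$ blocks of level $n-1$ into one block of level $n$, integrating out the inner fields exactly.

ii) Filter all links of level $n$, one colour after another.

\noindent
The weights stay real, positive and gaussian. Let $\chi_n$ be the largest number of fields on a link after cycle $n$. The network left after $N$ cycles is contracted exactly, and we call the resulting free energy $f_\eps$. For a homogeneous model each cycle needs only $\kappa$ distinct filters. The $N$ cycles then cost $O(N\chi^3)$ operations, with $\chi=\max_n\chi_n$.

{\it Results}.
Our main result is the following.

\smallskip\noindent
{\bf Theorem 1.} {\em Let $d\ge2$, $\Lambda\ge1$ and $b\ge b_0(d,\Lambda)$. There are constants $C$ and $\eps_0$, depending only on $d$, $\Lambda$ and $b$, such that for every model satisfying \eqref{ell}, every $N$ and every $\eps\le\eps_0$,}
\begin{align}
&0\le f_\eps-f\le\eps^2/2,\label{t1}\\
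&\chi_n\le C\ln^{d-1}(1/\eps)\quad\text{for all }n,\label{t2}\\
&\chi_n=0\quad\text{whenever }m\ell_n\ge C\ln(1/\eps).\label{t3}
\end{align}

\smallskip
Given a sufficiently large budget of $\chi$ fields per link, we can choose $\eps$ from \eqref{t2} and obtain
\be
0\le f_\eps-f\le\exp\big(-c\,\chi^{1/(d-1)}\big),
\label{main}
\ee
where $c>0$ is independent of the mass and the lattice size. The bound \eqref{t1} holds for every $b\ge2$ and every $\eps$, so each run certifies its own accuracy. Only the bounds on $\chi_n$ need a large $b$. The constants in our proof are very large, and we make no claim about the performance at bond dimensions such as $\chi=64$.

The proof has three parts. In SM.A we show that discarding a field costs at most $\eps^2/2$ in $\ln Z$, which gives \eqref{t1}. We also show that a configuration excluded by the truncations can be repaired locally, at a relative cost $O(\eps^2)$ per cycle. This cost would accumulate over a long flow. In SM.B we use the affine modes to show that a configuration can be cut off across a shell at a cost that does not grow with the number of cycles. Hence only the last $O(\ln\ln(1/\eps))$ cycles need to be repaired, and in SM.C we count the modes that cross a patch.

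{\it Massless case}.
No constant in Theorem 1 depends on $m$, so the theorem applies arbitrarily close to the conformal limit. The truncation cannot generate a mass. Indeed, constant configurations are kept while $m\ell_n\le1$, and their coarse action is at most their bare action.

For the model \eqref{W} on an $L\times L$ lattice, with $L\gg1$ and $mL\ll1$, Ref.~\cite{CSL} extracts the central charge from
\be
\frac{\pi}{6}c_{\rm CFT}\simeq L^2(f_\infty-f)+\ln(mL)+2\sum_{j\ge1}\ln(1-e^{-2\pi j}),
\ee
where $f_\infty$ is the exact bulk free energy. By \eqref{t1}, replacing $f$ with $f_\eps$ changes this estimate by at most $3L^2\eps^2/\pi$. Taking $\eps=\sqrt\eta/L$, the truncation error in the central charge is below $\eta$ with $O(\ln(L/\eta))$ fields per link.

{\it RG flow}.
Equation \eqref{t3} describes the end of the flow. Once the block size exceeds the correlation length $1/m$ by a factor $C\ln(1/\eps)$, no field is left on any link. The tensors are then numbers, and the CDL fixed point of the gTRG is replaced by the trivial one. This happens after at most $\log_b(1/m)+O(\ln\ln(1/\eps))$ cycles. For $d\ge3$ the same statement also removes the correlations along the edges of the blocks, which are the main obstacle to tensor RG in higher dimensions \cite{Gilt,LK}.

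The next result, proved in SM.D, shows what the filter gains.

\smallskip\noindent
{\bf Theorem 2.} {\em Take the weights \eqref{W} with $m=0$, and let $Q$ be the exact action of the boundary fields of an $\ell\times\ell$ block. There are constants $c,\eta_0>0$ with the following property. If $\eta\le\eta_0$, $\ell\ge1/\eta$ and $(1-\eta)Q\le Q'\le(1+\eta)Q$, then the submatrix of $Q'$ that couples two sides of the block has rank at least}
\begin{align}
c\,\ln\ell\;\ln(1/\eta)&\quad\text{for adjacent sides},\label{l1}\\
c\,\ln(1/\eta)&\quad\text{for opposite sides}.\label{l2}
\end{align}

\smallskip
Without a filter, each coarse weight stands for one block whose sides are compressed to $\chi$ fields, so both ranks are at most $\chi$. By \eqref{l1}, no fixed $\chi$ keeps such weights accurate along the critical flow, and order $\ln^2(1/\eta)$ fields are needed already at $\ell=1/\eta$. The gTNR removes the factor $\ln\ell$. By \eqref{l2}, the logarithm that remains in \eqref{t2} is needed just to carry correlations across a block. Theorem 2 concerns the accuracy of the weights. It is not a lower bound on the error in $f$, to which large blocks contribute little.

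{\it Conclusions}.
We have given a local renormalization scheme for gaussian fields with a proved error bound, a bond dimension independent of the scale, and a trivial infrared fixed point. This confirms the expectation of Ref.~\cite{CSL} and extends it to all dimensions and to inhomogeneous media. We have not shown that the massless weights converge to a fixed point tensor. Other open questions are whether \eqref{t2} holds for $b=2$, and whether the filter can be combined with the perturbative treatment of interactions in Ref.~\cite{CSL2}.

\newpage
\onecolumngrid

\section{\large\bf SUPPLEMENTARY MATERIAL}

\section{A. \textsc{Properties of the filter}}

A {\em configuration} assigns values to the original fields. Each filter imposes a linear constraint $\phi|_\Gamma\in Y$ on one link. A {\em round} consists of the filters of one colour in one cycle. A configuration is {\em admissible} if it satisfies the constraints imposed so far, and $V_n$ is the space of admissible configurations after $n$ cycles. Gaussian integration minimizes the exponent. The exponent of a coarse weight is therefore the minimum of the original action over admissible interior configurations.

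For a union of cells $\Omega$ we write
\be
E_\Omega(\phi)=\sum_{c\subset\Omega}E_c(\phi),\qquad \|\phi\|_\Omega^2=\sum_{c\subset\Omega}\sum_{i\in c}\phi_i^2 ,
\ee
and we omit $\Omega$ when it is the whole lattice. The set $\Omega^r$ is the $r$-neighbourhood of $\Omega$ in the maximum norm. Patches do not wrap around the torus, so the lemmas below can be read on the infinite periodic lattice. In SM.A and SM.B, constants $C$ depend only on $d$ and $\Lambda$.

We use two standard consequences of \eqref{ell}. For a function $0\le\psi\le1$ with Lipschitz constant $1/t$,
\be
E_c(\psi\phi)\le C\big(E_c(\phi)+t^{-2}\|\phi\|_c^2\big).
\label{prod}
\ee
For a box $B$ with sides comparable to $h$, the Poincar\'e inequality
\be
\|\phi\|_B^2\le Ch^2E_B(\phi)
\label{poinc}
\ee
holds if $\phi$ has zero mean on $B$, or if it vanishes on a $(d-1)$-dimensional cube of facets in $B$ with side comparable to $h$. It follows from the usual lattice inequality for the cell means, because neighbouring cells share a field.

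\medskip\noindent
{\bf Lemma 1.} {\em Let $\Gamma$ be about to be filtered, and let $\phi$ be admissible on its patch $P$ and vanish on a pinning $D$. There is an admissible $\phi'$ that vanishes on $D$, equals $\phi$ on $\partial P$, and satisfies $\phi'|_\Gamma\in Y$ and $E_P(\phi')\le(1+\eps^2)E_P(\phi)$.}

\medskip\noindent
{\em Proof.} Take $K,H,Q,T$ for the pinning $D$, and let $\Pi$ be the orthogonal projector on $K^{1/2}Y$. Its range contains the left singular vectors of $T$ above the threshold, so $\|(1-\Pi)T\|\le\eps$. The minimum of $E_P$ with boundary values $x$ and with $y\in Y$ is $x^T(Q+\Delta)x$, where
\be
\Delta=Q^{1/2}T^T(1-\Pi)TQ^{1/2}\le\eps^2Q .
\label{Delta}
\ee
Since $x^TQx\le E_P(\phi)$, the minimizer has the required properties. $\square$

\medskip\noindent
{\em Proof of \eqref{t1}.} Take the empty pinning. Integrate \eqref{patch} over $y\in X$, and compare with $\rho$ times its integral over $y\in Y$. The prefactors agree by \eqref{rho}, and the exponent changes from $Q$ to $Q+\Delta$. One filter thus multiplies the partition function by $\langle e^{-x^T\Delta x/2}\rangle\le1$, where the average is taken in the network before the filter. The blocks outside $P$ add a nonnegative quadratic form to $Q$, so the covariance of $x$ is at most $Q^{-1}$. Jensen's inequality gives
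\be
0\le-\ln\big\langle e^{-x^T\Delta x/2}\big\rangle\le\tfrac12\Tr(\Delta Q^{-1})
=\tfrac12\Tr\big[T^T(1-\Pi)T\big]\le\tfrac12\eps^2(\dim X-\dim Y).
\ee
Blocking is exact, and at most $N_\phi$ fields are discarded in total. Summing over the filters proves \eqref{t1}. $\square$

\medskip\noindent
{\bf Lemma 2 (repair).} {\em Let $k\le n$, let $\cD$ be a union of links of level $n$, and let $S$ be any set. Suppose that $\phi\in V_k$ vanishes on $\cD$ and satisfies every constraint of the cycles $k+1,\dots,n$ whose link does not meet $S$. Then there is $\phi'\in V_n$ that vanishes on $\cD$, equals $\phi$ outside $S^{4\kappa\ell_n}$, and satisfies}
\be
E_\Omega(\phi')\le(1+\eps^2)^{\kappa(n-k)}E_\Omega(\phi)\qquad\text{for every }\Omega\supset S^{4\kappa\ell_n}.
\ee

\noindent
{\em Proof.} Go through the rounds of these cycles in order. In each round apply Lemma 1 to every link whose constraint is violated. At level $j\le n$ the set $\cD$ is a union of links of level $j$, and a violated link is not one of them. The inner links of the patch that lie in $\cD$ therefore form a pinning, and the configuration stays zero on $\cD$. All earlier constraints are preserved. The patches of a round are disjoint, so each round increases the action by at most a factor $1+\eps^2$.

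A violated link meets $S$ or a patch modified earlier, and its own patch lies within distance $2\ell_j$ of each of its points. The modifications thus stay within distance $2\kappa\sum_{j\le n}\ell_j<4\kappa\ell_n$ of $S$. $\square$

\section{B. \textsc{Cutoffs in the truncated network}}

Multiplication by a smooth cutoff does not preserve $V_k$. The following lemma provides a substitute whose constant is independent of $k$. Let $R$ be the smallest power of two with $R\ge32\kappa$, and let $n_*$ be the largest integer with $m\ell_{n_*}\le1$. From now on $b\ge2R$ and $(1+\eps^2)^\kappa\le2$.

\medskip\noindent
{\bf Lemma 3 (cutoff).} {\em There are $b_0$ and $\gamma$, depending only on $d$ and $\Lambda$, such that the following holds for $b\ge b_0$ and $0\le k\le n_*$. Let $B$ be a box of cells, $t=R\ell_k$ and $S=B^t\setminus B$. Let $u\in V_k$ vanish on a union $\cD$ of links of level $k$. Then there is $w\in V_k$ that vanishes on $\cD$, equals $u$ on $B$, vanishes outside the interior of $B^t$, and satisfies}
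\be
E_S(w)\le\gamma\,\cE,\qquad \cE=E_S(u)+t^{-2}\|u\|_S^2 .
\ee

\noindent
{\em Proof.} We argue by induction on $k$, and call the constant at level $k$ $\gamma_k$. For $k=0$ there are no constraints, and \eqref{prod} gives $\gamma_0\le C$. For $k\ge1$ put $\tau=R\ell_{k-1}=t/b$, so that $\tau\le\ell_k$. Let $r$ denote the distance to $B$, and let $M$ be the zone $3t/8\le r\le5t/8$.

{\em Step 1: a smooth approximation.} Choose $\psi$ equal to 1 on $M$ and to 0 outside $t/4\le r\le3t/4$, with Lipschitz constant $8/t$. Choose $\zeta$ equal to 0 within distance $3\tau$ of $\cD$ and to 1 beyond distance $4\tau$, with Lipschitz constant $1/\tau$. Set $g=\psi\zeta u$. The part of the support of $\psi$ where $\zeta\ne1$ is covered, with bounded overlap, by cubes of side $O(\tau)$ inside $S$, each containing a piece of $\cD$ of side $\tau$. By \eqref{prod} and \eqref{poinc},
\be
E(g)\le C\cE,\qquad\|u-g\|_M^2\le C\tau^2\cE .
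\label{g}
\ee
Convolve the cell means of $g$ with a smooth kernel of radius $\tau$ and unit integral. We regard the resulting function $s$ as a configuration by evaluating it at the centres of the facets. Let $\omega$ be a cube of side $\tau$, and $\omega'$ the concentric cube of side $5\tau$. Subtracting the mean of $g$ on $\omega'$ and using \eqref{poinc} gives
\be
\|s-g\|_\omega^2\le C\tau^2E_{\omega'}(g),\qquad
\sup_\omega|\nabla^\nu s|^2\le C\tau^{2-2\nu-d}E_{\omega'}(g)\quad(\nu=1,2).
\label{s}
\ee
Together with $\|s\|\le C\|g\|$, this yields $E(s)\le C\cE$.

For a patch $P$ of level $j\le k-1$, let $a_P$ be the first order Taylor polynomial of $s$ at its centre. Since $m\ell_j\le1$, we have $E_P(s-a_P)\le C\ell_j^{d+2}\sup_P|\nabla^2s|^2$. Summing over the patches of one round gives
\be
\sum_PE_P(s-a_P)\le C(\ell_j/\tau)^2\,\cE .
\label{aff}
\ee

{\em Step 2: making it admissible.} We correct $s$ through the rounds of the cycles $1,\dots,k-1$. Write the current configuration as $\phi=s+e$, starting from $e=0$. When the constraint of a link is violated, apply Lemma 1 on its patch to $\phi-a_P$ with the empty pinning, and add $a_P$ back. This is allowed because affine functions satisfy all constraints of these cycles. The new correction $e'$ obeys
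\be
E_P(e')^{1/2}\le(1+\eps^2)^{1/2}\big[E_P(e)^{1/2}+E_P(s-a_P)^{1/2}\big]+E_P(s-a_P)^{1/2}.
\ee
By \eqref{aff} and the triangle inequality, a round of cycle $j$ gives
\be
E(e')^{1/2}\le(1+\eps^2)^{1/2}E(e)^{1/2}+C\,b^{\,j-k+1}\cE^{1/2}.
\ee
It follows that $E(e)^{1/2}\le C\cE^{1/2}\sum_{j<k}2^{k-j}b^{\,j-k+1}\le C\cE^{1/2}$ at every stage. Each increment $e'-e$ is supported in the patches of its round and vanishes on their boundaries. By \eqref{poinc}, $\|e'-e\|\le C\ell_j\cE^{1/2}$, and hence $\|e\|\le C\tau\cE^{1/2}$.

As in Lemma 2, $e$ is supported within distance $4\kappa\ell_{k-1}\le\tau/8$ of the support of $s$. The final configuration $\tilde s=s+e$ lies in $V_{k-1}$, and it vanishes on $\cD$ and outside $t/5\le r\le4t/5$. With \eqref{g} and \eqref{s},
\be
E(\tilde s)\le C\cE,\qquad E_M(u-\tilde s)+\tau^{-2}\|u-\tilde s\|_M^2\le C\cE .
\label{st}
\ee

{\em Step 3: choosing a thin shell.} We use De Giorgi's averaging argument. The zone $M$ consists of $b/4$ concentric shells of thickness $\tau$. One of them contributes at most $C\cE/b$ to the second expression in \eqref{st}. Apply the induction hypothesis to $u-\tilde s\in V_{k-1}$ on this shell, and add $\tilde s$ to the result. We obtain $w_1\in V_{k-1}$ that vanishes on $\cD$, equals $u$ for $r\le3t/8$, vanishes for $r>4t/5$, and satisfies
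\be
E_S(w_1)\le(C+C\gamma_{k-1}/b)\,\cE .
\ee

{\em Step 4: the last cycle.} Both $u$ and $0$ belong to $V_k$. Hence $w_1$ violates only constraints of cycle $k$ whose links meet the zone $3t/8\le r\le4t/5$. Lemma 2 repairs it within distance $4\kappa\ell_k\le t/8$ of this zone, which is inside $S$, and at most doubles $E_S$. Thus
\be
\gamma_k\le C+C\gamma_{k-1}/b ,
\ee
with $C$ independent of $b$ and $k$. For $b\ge2C$ the sequence stays below $\max(\gamma_0,2C)$. $\square$

\section{C. \textsc{Bound on the bond dimension}}

We now prove \eqref{t2} and \eqref{t3}. In this section constants may also depend on $b$. Let $q$ be the smallest positive integer with $b^q\ge A\ln(1/\eps)$, where $A$ is a large constant fixed below. For $n<q$ a link contains only $\ell_n^{d-1}\le(A\ln(1/\eps))^{d-1}$ original fields, so \eqref{t2} is immediate. Suppose then that $q\le n\le n_*+q$, and set
\be
k=n-q,\qquad h=R\ell_k,\qquad t=\ell_n/8,\qquad p=t/h=b^q/(8R).
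\ee
For large $A$ the number $p$ is an integer, and it is comparable to $A\ln(1/\eps)$.

Fix a link $\Gamma$ of level $n$ and a pinning $D$. Let $F$ be the union of the inner links of $P$ that were filtered earlier in cycle $n$, and put $\cD=D\cup F$. The boxes $B_i=\Gamma^{it}$, $1\le i\le6$, lie in the interior of $P$ and are unions of blocks of level $n-1$. Configurations on $P$ are extended by zero.

Any shell $S=\Gamma^{(j+1)h}\setminus\Gamma^{jh}$ inside $B_6$, with $j\ge1$, is tiled by at most $J=Cp^{d-1}$ cubes of side $h$. If $u$ has zero mean on each of them, \eqref{poinc} gives $\|u\|_S^2\le Ch^2E_S(u)$. When $k=n_*$ we have $mh>R/b$, and the same inequality follows from the mass term in \eqref{ell} without any condition. In that case we set $J=0$. Lemma 3 now implies:

\medskip\noindent
$(*)$ If $u\in V_k$ vanishes on $\cD$ and satisfies $J$ linear conditions, there is $w\in V_k$ that vanishes on $\cD$, equals $u$ on the box enclosed by $S$, vanishes on the outer boundary of $S$ and beyond, and has $E_S(w)\le CE_S(u)$.

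\medskip
Call $u\in V_j$ {\em $j$-harmonic} in a box $B$ if it vanishes on $\cD$ and minimizes $E_B$ among such elements of $V_j$ with the same values on $\partial B$. The restrictions to $B$ of these configurations form a Euclidean space with norm $E_B^{1/2}$. Restriction to a smaller box is a linear map of norm at most 1 between two such spaces. We denote singular values by $\sigma_1\ge\sigma_2\ge\dots$.

\medskip
{\em Step 1: decay at level $k$.} This step establishes in $V_k$ the rate known in the continuum \cite{HMP}. Let $S=B''\setminus B'$ be one of the shells above, and let $u$ be $k$-harmonic in $B''$ and satisfy the conditions of $(*)$. The configuration $u-w$ vanishes on $B'$ and equals $u$ on $\partial B''$. Minimality gives
\be
E_{B''}(u)\le E_S(u-w)\le CE_S(u),\qquad\text{so}\qquad E_{B'}(u)\le\theta^2E_{B''}(u),
\ee
with a constant $\theta<1$. The restriction from $B''$ to $B'$ thus has $\sigma_1\le1$ and $\sigma_{J+1}\le\theta$, and so $\sigma_1\cdots\sigma_{2J}\le\theta^J$.

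The restriction from $B_{i+1}$ to $B_i$ is a composition of $p$ such maps. The product $\sigma_1\cdots\sigma_{2J}$ is the norm of the $2J$-th exterior power, and is therefore submultiplicative. For the composition it is at most $\theta^{Jp}$, and hence
\be
\sigma_{2J+1}\le\theta^{p/2}\le\eps .
\label{dec}
\ee
For $J=0$ this follows directly from $\sigma_1\le\theta^p$. The last inequality in \eqref{dec} fixes $A$, since $\theta$ does not depend on $A$.

\medskip
{\em Step 2: decay at level $n-1$.} Let $u$ be $(n-1)$-harmonic in $B_{i+2}$. Let $v\in V_k$ be $k$-harmonic in $B_{i+1}$ and equal to $u$ outside the interior of this box. It depends linearly on $u$, and it violates only constraints whose links meet $B_{i+1}$. Since $4\kappa\ell_{n-1}<t$, Lemma 2 turns $v$ into an element of $V_{n-1}$ that vanishes on $\cD$ and equals $u$ on $\partial B_{i+2}$. The minimality of $u$ gives
\be
E_{B_{i+2}}(u)\le(1+\delta^2)E_{B_{i+2}}(v),\qquad 1+\delta^2=(1+\eps^2)^{\kappa q}.
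\ee
The minimality of $v$ makes it orthogonal to $u-v$, so $E_{B_{i+2}}(u)=E_{B_{i+2}}(v)+E(u-v)$. Therefore
\be
E(u-v)\le\delta^2E_{B_{i+2}}(u),\qquad E_{B_{i+1}}(v)\le E_{B_{i+2}}(u).
\ee
Applying \eqref{dec} to $v$, we find that under $2J$ linear conditions on $u$,
\be
E_{B_i}(u)^{1/2}\le(\delta+\eps)\,E_{B_{i+2}}(u)^{1/2}.
\label{two}
\ee

{\em Step 3: the spectrum of $T$.} Take $K,H,Q,T$ for the pinning $D$. Let $u$ be the admissible minimizer of $E_P$ that vanishes on $D$ and has boundary values $x$. It is linear in $x$, with $E_P(u)=x^TQx$ and $u|_\Gamma=Hx$.

Let $I$ be the number of inner links of $P$ other than $\Gamma$. Let $\chi'$ be the largest number of fields on a link of an earlier colour in this cycle, with $\chi'=0$ for the first colour. At most $I\chi'$ linear conditions on $x$ make $u$ vanish on $F$. The only constraints of cycle $n$ imposed so far in the interior of $P$ are those on $F$, so $u$ is then $(n-1)$-harmonic in $B_6$. Using \eqref{two} with $i=4$ and $i=2$, at the price of $4J$ further conditions, we get
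\be
E_{B_2}(u)\le(\delta+\eps)^4\,x^TQx .
\ee

Impose $J$ more conditions and apply $(*)$ to the shell $B_1^h\setminus B_1$. Repair the result with Lemma 2. Since $4\kappa\ell_{n-1}<t$, the repair reaches neither $\Gamma$ nor $\partial P$. We obtain $w\in V_{n-1}$ that equals $Hx$ on $\Gamma$ and vanishes on $\cD$ and $\partial P$. It is admissible because it vanishes on $F$. By \eqref{patch}, $y^TKy$ is the least action of an admissible configuration that equals $y$ on $\Gamma$ and vanishes on $D$ and $\partial P$. Hence
\be
|TQ^{1/2}x|^2=(Hx)^TK(Hx)\le E_P(w)\le C(1+\delta^2)(\delta+\eps)^4\,|Q^{1/2}x|^2 .
\ee
We have $q=O(\ln\ln(1/\eps))$, and so $\delta^2=O(\eps^2\ln\ln(1/\eps))$. For $\eps\le\eps_0$ the prefactor on the right is therefore below $\eps^2$. The inequality holds on a subspace of codimension at most $I\chi'+5J$. By the min-max principle, at most this many singular values of $T$ exceed $\eps$.

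\medskip
{\em Step 4: counting the fields.} There are $2^I$ pinnings, and the affine functions on $\Gamma$ span at most $d$ dimensions. Thus
\be
\dim Y\le2^I(I\chi'+5J)+d,
\label{count}
\ee
where the last term is absent for $n>n_*$. Induction over the $\kappa$ colours gives $\chi_n\le C(J+1)\le C\ln^{d-1}(1/\eps)$. This bound does not involve $\chi_{n-1}$, so it does not deteriorate along the flow.

For $n=n_*+q$ we have $J=0$, and no affine modes are added. Then \eqref{count} gives $\dim Y=0$ for one colour after another. All later links are empty as well. Since $m\ell_{n_*+q}\le b^q\le bA\ln(1/\eps)$, this proves \eqref{t3} and completes the proof of \eqref{t2}. $\square$

\section{D. \textsc{Lower bounds for a single block}}

We prove Theorem 2. Take the block to be $[0,\ell]^2$, with the fields at the midpoints of the cell sides. For $1\le a\le\ell/2$ define
\be
\alpha_a=\frac{\pi a}{2\ell},\qquad s_a=\sin\alpha_a,\qquad c_a=\cos\alpha_a,\qquad\cosh\frac{\lambda_a}{2}=\frac1{c_a}.
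\ee
Since $\lambda_a/2=\int_0^{\alpha_a}\sec\alpha\,d\alpha$ and $\alpha_a\le\pi/4$, we have $\pi a\le\lambda_a\ell\le5a$.

Let ${\sf L}_a$, ${\sf R}_a$ and ${\sf B}_a$ be the boundary data equal to $\sin(2\alpha_az)$ on the left, right and bottom side respectively, and zero on the other sides. Here $z=\frac12,\dots,\ell-\frac12$ is the position along the side. The equation of motion of \eqref{W} at $m=0$ says that each inner field is the mean of its four neighbours, displaced by $(\pm\frac12,\pm\frac12)$. Its solution with data ${\sf L}_a$ is
\be
\phi(x,y)=G_a(x)\sin(2\alpha_ay),\qquad G_a(x)=\frac{\sinh\lambda_a(\ell-x)}{\sinh\lambda_a\ell}.
\ee
The value of $Q\,{\sf L}_a$ at a boundary field is twice that field minus its two neighbours in the block. On the left, right and bottom sides this gives, respectively,
\be
2s_a\coth(\lambda_a\ell)\sin(2\alpha_ay),\qquad
-\frac{2s_a\sin(2\alpha_ay)}{\sinh\lambda_a\ell},\qquad
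-\frac{2s_a}{c_a}G_a(x).
\ee
Summation by parts yields
\be
\sum_xG_a(x)\sin(2\alpha_{a'}x)=\frac{s_{a'}c_a}{2(1-c_a^2c_{a'}^2)} .
\ee
With $d_a=\ell s_a\coth(\lambda_a\ell)\le2a$, we obtain
\be
{\sf L}_{a'}^TQ{\sf L}_a=\delta_{aa'}d_a,\qquad
{\sf R}_{a'}^TQ{\sf L}_a=-\frac{\delta_{aa'}d_a}{\cosh\lambda_a\ell},\qquad
{\sf B}_{a'}^TQ{\sf L}_a=-\frac{s_as_{a'}}{1-c_a^2c_{a'}^2}.
\label{blocks}
\ee
After division by $\sqrt{d_a}$, the modes of each side are orthonormal for $Q$. In these bases the hypothesis on $Q'$ implies that each coupling matrix changes by at most $\eta$ in operator norm. It therefore suffices to count the singular values of the exact coupling that exceed $\eta$.

For opposite sides the singular values are $1/\cosh\lambda_a\ell\ge e^{-5a}$. They exceed $\eta$ for $a<\frac15\ln(1/\eta)$, which proves \eqref{l2}.

For adjacent sides put $u_a=\ln[(1-c_a^2)/(1+c_a^2)]$. By \eqref{blocks}, the normalized coupling is, up to a sign,
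\be
g_ag_{a'}\sech\frac{u_a-u_{a'}}2,\qquad g_a^2=\frac1{(1+c_a^2)d_a}\ge\frac1{4a}.
\label{cauchy}
\ee
Moreover, $du_a/d\ln a=4\alpha_a\cot\alpha_a/(1+c_a^2)$ lies between 1 and 3. Set $\omega=4\pi^2/\ln(1/\eta)$ and $\nu=\eta^{1/4}/4$, so that $\nu<\omega\le2\pi$ for small $\eta$. Consider the disjoint bins
\be
I_j=\{a:\ j\omega\le u_a\le j\omega+\nu\}
\ee
for which the interval $[j\omega,j\omega+\nu]$ lies in the range of $u_a$ over $24/\nu\le a\le\ell/2$. Since $\ell\ge1/\eta$, their number is at least
\be
\omega^{-1}\ln(\ell\nu/48)-2\ge c\,\ln\ell\,\ln(1/\eta).
\ee
Each bin covers an interval of length at least $\nu/3$ in $\ln a$. Hence $\sum_{a\in I_j}1/a\ge\nu/4$, and $w_j=\sum_{a\in I_j}g_a^2\ge\nu/16$.

Compress \eqref{cauchy} to the orthonormal vectors with components $g_a/\sqrt{w_j}$ on $I_j$. The result has entries $\sqrt{w_jw_{j'}}\,(\Sigma+\Xi)_{jj'}$, where
\be
\Sigma_{jj'}=\sech\frac{(j-j')\omega}2,\qquad|\Xi_{jj'}|\le\nu\,\Sigma_{jj'} .
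\ee
By Poisson summation, the symbol of the Toeplitz matrix $\Sigma$ is
\be
\frac{2\pi}\omega\sum_{n\in\mathbb Z}\sech\frac{\pi(\vartheta+2\pi n)}\omega\ge\frac{2\pi}\omega e^{-\pi^2/\omega}=\frac{8\pi\nu}\omega\qquad(|\vartheta|\le\pi).
\ee
This is a lower bound on the eigenvalues of $\Sigma$. Summing over a row gives $\|\Xi\|\le\nu(1+2\pi/\omega)\le4\pi\nu/\omega$. All eigenvalues of the compressed matrix are therefore at least
\be
\frac\nu{16}\cdot\frac{4\pi\nu}\omega=\frac{\pi\eta^{1/2}}{64\,\omega},
\ee
which exceeds $\eta$ for small $\eta$. The coupling has at least one singular value above $\eta$ per bin, and \eqref{l1} follows. $\square$

\end{document}
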